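\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cw}{\operatorname{cw}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Pres}{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{estimating_lemma}[theorem]{Estimating Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Simple groups of large commutator width]
    {Simple groups of large and of infinite commutator width:
    a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of two theorems of Muranov:
the commutator width of a $2$-generated torsion-free simple group
with decidable word and conjugacy problems can be infinite,
and it can be arbitrarily large if the group is also required
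to be boundedly simple.
All the original constants are retained.
The groups are analysed by two applications of Euler's formula.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{section:introduction}

Ore's conjecture of 1951 \cite{Ore}, that a non-abelian finite simple
group consists of commutators, is now a theorem of Liebeck, O'Brien,
Shalev, and Tiep \cite{LOST}.
Infinite simple groups behave differently.
In 1992, Barge and Ghys \cite{BG} found simple groups of diffeomorphisms
of infinite commutator width.
In 1999, Bardakov asked for a (finitely presented) simple group with this
property \cite[Problem~14.13]{Kourovka}.
The first finitely generated examples were constructed by Muranov
\cite{Mur07}, who later extended his method in \cite{Mur10}.

Other sources of examples have appeared since.
Caprace and Fujiwara \cite{CF} obtained finitely presented ones
from Kac--Moody groups.
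Hyde and Lodha \cite{HL} found finitely presented boundedly simple groups
of large commutator width among groups of circle homeomorphisms;
these have torsion.
Coulon, Fournier-Facio, and Ho \cite{CFH} obtained torsion-free
Tarski monsters of infinite width by small cancellation over
hyperbolic groups.
The purpose of this paper is to prove the two theorems of \cite{Mur07},
in full, by an elementary argument.

\begin{definition}
Write $x^y=yxy^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$.
For $g\in[G,G]$, the least number of commutators with product $g$
is the \emph{commutator length\/} $\cl_G(g)$.
The supremum of $\cl_G$ is the \emph{commutator width\/} $\cw(G)$.
\end{definition}

\begin{definition}
A group $G\ne1$ is \emph{$n$-boundedly simple\/} if, for each $x\ne1$
in $G$, all elements of $G$ are products of at most $n$ conjugates
of~$x^{\pm1}$.
\end{definition}

\begin{theorem}[Muranov]
\label{theorem:bounded}
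Let\/ $n\ge1$.
Some\/ $2$-generated torsion-free simple group\/ $G$ with decidable word
and conjugacy problems contains a free subgroup\/ $H$ of rank\/ $2$
and has the following properties\textup:
\begin{enumerate}
\item
    if\/ $g,x\in G$ and\/ $x\ne1$, then the equation\/
    $g=x^{y_1}\dotsm x^{y_{2n+2}}$ has a solution in\/~$G$\textup;
\item
    if\/ $h\in H\setminus\{1\}$ and\/ $m\ge2n$, then\/ $\cl_G(h^m)>n$.
\end{enumerate}
Consequently,\/ $G$ is\/ $(2n+2)$-boundedly simple and\/
$n+1\le\cw(G)\le2n+2$.
\end{theorem}

\begin{theorem}[Muranov]
\label{theorem:infinite}
Some\/ $2$-generated torsion-free simple group\/ $G$ with decidable word
and conjugacy problems contains a free subgroup\/ $H$ of rank\/ $2$
such that\/ $\cl_G(h^m)\to\infty$ as\/ $m\to\infty$ for each\/
$h\in H\setminus\{1\}$.
Consequently,\/ $\cw(G)=\infty$.
\end{theorem}

The proof shows that the convergence in Theorem~\ref{theorem:infinite}
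can be made uniform in~$h$.

As in \cite{Mur07}, simplicity is forced by relations
$v=w^{u_1}\dotsm w^{u_k}$ with long words $u_j$,
and commutator length is estimated through diagrams on surfaces.
Muranov's estimate compares lengths.
The edges of a diagram are shared out among the faces so that each face
receives less than half of its perimeter;
this takes Hall's marriage lemma, an induction on disc subdiagrams,
and a calculus of diamond moves.
Two changes make all of that unnecessary.

First, each relation is split into a \emph{short\/} relation
$v=w^{t_1}\dotsm w^{t_k}$, where the $t_j$ are new generators,
and $k$ \emph{long\/} relations $t_j=u_j$.
The long overlaps between $u_j$ and $u_j^{-1}$ are thereby reduced to
single letters $t_j$, and the ordinary notion of a reduced diagram
suffices.
Second, pieces are counted instead of being measured.
The number of pieces needed to spell $u_j$ is made a large multiple of
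the length of the short relator, so nothing needs to be known about how
short relators overlap with anything else.
One application of Euler's formula then shows that long cells must be
rare in comparison with short ones.
Another, to the letters $t_j$ alone, shows that they are not rare.

Several ideas are taken from \cite{Mur07}:
the shape of the relations, the rule for discarding some of them,
the count of sectors in Estimating Lemma~\ref{lemma:second}
(compare condition $\mathsf Y$ there),
the induction on finite subpresentations in
Section~\ref{section:torsion}, and the form of the algorithms.
Estimating Lemma~\ref{lemma:first} adapts the classical curvature count
for the non-metric condition $C(p)$ \cite[Chapter~V]{LS},
and the words $u_j$ are of the kind used by Rips \cite{Rips}.
No result of these works is assumed.
The proof relies only on three standard facts:
transversality for maps of surfaces to $2$-complexes,
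the absence of torsion in a group with a finite-dimensional classifying
space, and the existence of a bi-invariant total order on a free group.


\section{Construction of the groups}
\label{section:construction}

Let $F$ be the free group on $a$ and $b$, and let
$H=\langle a,b^2\rangle\le F$; this is a free group of rank~$2$.
Words are not assumed to be reduced, and $\abs{w}$ is the number of
letters in~$w$.

Fix a recursive sequence of integers $k_i\ge3$, $i=1,2,\dotsc$,
and a recursive list $(v_i,w_i)$ of all pairs of group words in $a,b$
with $w_i$ non-empty.
Take new letters $t_{ij}$, $1\le j\le k_i$, and put
$$
r_i=t_{i1}w_it_{i1}^{-1}\;t_{i2}w_it_{i2}^{-1}\dotsm
t_{ik_i}w_it_{ik_i}^{-1}\;v_i^{-1},
\qquad
L_i=\abs{r_1}+\dots+\abs{r_i}.
$$
The sequence $L_i$ is increasing, and
\begin{equation}
\label{display:L}
L_i\ge i,\qquad L_i\ge\abs{r_i}\ge3k_i\ge9,\qquad L_i>2\abs{w_i}.
\end{equation}
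Going through the pairs $(i,j)$ in lexicographic order, put
$$
u_{ij}=a\,b^{N_1}a\,b^{N_2}a\dotsm a\,b^{N_{18L_i}}a,
\qquad
s_{ij}=t_{ij}^{-1}u_{ij},
$$
where $N_1<N_2<\dotsb$ are the first $18L_i$ odd positive integers
not yet used.
The $18L_i$ subwords $ab^Na$ of $u_{ij}$, and their inverses in
$u_{ij}^{-1}$, are called \emph{markers}.
They have two evident properties:
\begin{itemize}
\item[(M1)]
    each marker occurs exactly once in the whole family of words
    $u_{ij}^{\pm1}$;
\item[(M2)]
    no marker occurs, even cyclically, in a cyclically reduced word
    that represents an element of~$H$.
\end{itemize}

For a set $S$ of positive integers, let $G(S)$ be the group with the
presentation
$$
\Pres(S)=\langle\,a,\ b,\ t_{ij}\mid r_i,\ s_{ij}\,\rangle,
\qquad i\in S,\quad 1\le j\le k_i.
$$
The relators $r_i$ are \emph{short}, the relators $s_{ij}$ are
\emph{long}, and $i$ is their \emph{rank}.
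Since $t_{ij}=u_{ij}$ in $G(S)$, this group is a quotient of $F$,
and $G(T)$ is a quotient of $G(S)$ if $S\subset T$.

Define a set $I$ of positive integers inductively by the rule
$$
i\in I\iff w_i\ne1\ \text{in}\ G\bigl(I\cap[1,i)\bigr),
$$
and let $G=G(I)$.
Denote this group by $G_n$ when $k_i=2n+2$ for all $i$,
and by $G_\infty$ when $k_i=i+2$ for all~$i$.

\begin{proposition}
\label{proposition:simple}
If\/ $g,x\in G$ and\/ $x\ne1$, then\/ $g$ is a product of exactly\/ $k_i$
conjugates of\/ $x$ for some\/ $i$.
In particular,\/ $G$ is simple or trivial.
\end{proposition}

\begin{proof}
Choose $i$ so that $v_i$ and $w_i$ represent $g$ and $x$.
Since $x\ne1$, the rule gives $i\in I$, so the relation $r_i=1$ holds
in~$G$.
\end{proof}


\section{Pictures}
\label{section:pictures}

It is convenient to use pictures, the duals of van Kampen diagrams
(see \cite{Rourke,BP}).
In this section $\Pres$ is any presentation with non-empty relators.

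\begin{definition}
A \emph{picture\/} over $\Pres$ consists of a closed connected oriented
surface $\Sigma$, a finite non-empty family of disjoint closed
\emph{discs\/} in $\Sigma$, and finitely many disjoint \emph{arcs\/}
which end on the discs and otherwise avoid them, subject to the following
conditions.
\begin{enumerate}
\item
    Each arc carries a generator and a transverse direction.
    A path crossing the arc reads the generator or its inverse,
    according to the direction.
\item
    Each disc has a non-empty \emph{label}, read counterclockwise around
    it from a marked point, and is either a \emph{cell\/} or a
    \emph{hole}.
    A cell is labelled by a relator (a \emph{positive\/} cell)
    or by the inverse of one (a \emph{negative\/} cell).
\item
    The components of the complement of the discs and arcs,
    called \emph{regions}, are open discs.
\end{enumerate}
A \emph{mirror arc\/} is one that joins, for some relator $r$ and some
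$e$, the $e$th letter of a cell labelled $r$ to the $e$th letter from the
end of a cell labelled $r^{-1}$.
A picture without mirror arcs is \emph{reduced}.
\end{definition}

Here ends of arcs are identified with letters of labels;
the two ends of an arc are mutually inverse letters.
The ends cut the boundaries of the discs into \emph{corners},
and the \emph{degree\/} of a region is the number of corners on its
boundary.
That boundary is traced by following a corner counterclockwise up to an
end of an arc, running along the arc, and continuing with the corner that
begins at the other end.

For a picture of genus $g$, put
$\chi=2-2g-(\text{number of holes})$.
The degrees of the regions add up to twice the number of arcs,
so Euler's formula reads
\begin{equation}
\label{display:Euler}
\sum_{R}(\deg R-2)=2\,(\text{number of cells})-2\chi.
\end{equation}

The next lemma is standard; part (4) is the asphericity of
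diagrammatically reducible complexes (see \cite{Gersten}).

\begin{lemma}
\label{lemma:pictures}
Let\/ $\Gamma$ be the group presented by\/ $\Pres$, and let\/ $x$ and\/
$y$ be non-empty words.
\begin{enumerate}
\item
    Let a closed disc in\/ $\Sigma$ contain no holes, and let its boundary
    avoid the cells and be transverse to the arcs.
    Then the word read on its boundary is a consequence of the relators
    on the cells inside.
    Hence a spherical picture with the single hole\/ $x$ shows that\/
    $x=1$ in\/ $\Gamma$, and one with just two holes\/ $x$ and\/ $y^{-1}$
    shows that\/ $x$ and\/ $y$ are conjugate.
\item
    If\/ $x$ is a product of\/ $n\ge0$ commutators in\/ $\Gamma$, then
    there is a reduced picture of genus at most\/ $n$ with the single
    hole\/~$x$.
\item
    If\/ $x$ and\/ $y$ are nontrivial and conjugate in\/ $\Gamma$, then
    there is a reduced spherical picture with just two holes\/ $x$
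    and\/~$y^{-1}$.
\item
    If there is no reduced spherical picture without holes, then\/
    $\Gamma$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the presentation complex.
A picture defines a map to $K$ from $\Sigma$ with the holes removed:
cells go to $2$-cells, narrow bands around arcs go to edges,
and the rest goes to the vertex.
This gives~(1).

Conversely, consider a map to $K$ of a compact oriented surface whose
boundary circles read given non-empty words.
Make it transverse, first to the centres of the $2$-cells and then to the
midpoints of the edges.
It is then homotopic, relative to the boundary, to the map defined by a
\emph{loose\/} picture, in which closed curves are allowed besides arcs
and regions need not be discs \cite{Rourke,BP}.
Apply this to a surface of genus $n$ bounded by $x$ in case (2),
to an annulus in case (3), and to an essential map $S^2\to K$,
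supposing there is one, in case (4).

Choose a loose picture with the fewest cells in the homotopy class.
It has no mirror arc.
Indeed, such an arc and its two cells have a disc neighbourhood whose
boundary reads a word $zz^{-1}$, and which the map folds onto one $2$-cell;
a homotopy replaces the contents of this neighbourhood by $\abs{z}$
parallel strands and so removes two cells.

Now keep one connected component of the union of the discs and arcs,
and cap off the boundary circles of its regular neighbourhood.
The result is a reduced picture, and the genus has not increased.
In cases (2) and (3), keep the component of the hole $x$.
In case (3) it also contains the other hole, since otherwise $x=1$ by~(1).
In case (4), keep any component; there is one, since a map of $S^2$ to
the $1$-skeleton is inessential.
So the hypothesis of (4) implies $\pi_2(K)=0$.
Then $K$ is a $2$-dimensional classifying space for $\Gamma$,
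and $\Gamma$ is torsion-free \cite[Section~VIII.2]{Brown}.
\end{proof}

Pictures without cells are governed by a theorem of Duncan and Howie
\cite[Corollary~5.2]{DH}, which is quoted in \cite{Mur07}.
A proof is included for completeness.
The use of an order goes back to \cite{DH};
compare also the stackings of Louder and Wilton \cite{LW}.

\begin{lemma}[Duncan and Howie]
\label{lemma:free}
Let\/ $h$ be a non-empty cyclically reduced word in\/ $a,b$.
If the only disc of a picture of genus\/ $g$ is a hole labelled\/ $h^m$,
$m\ge1$, then\/ $m\le2g-1$.
\end{lemma}

\begin{proof}
Fix a bi-invariant total order on $F$ \cite{Neumann}.
Let the \emph{height\/} of a corner be the cyclic shift of $h$ that is
read starting there.
Take an arc with ends $x$ and $x^{-1}$.
One of its sides joins the corner before $x$, of height $c$ say,
to the corner after $x^{-1}$, of height $d$.
The other side joins corners of heights $x^{-1}cx$ and $x^{-1}dx$,
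respectively.
The cyclically reduced words $c$ and $d$ differ, as $c$ begins with $x$
and $d$ ends with $x^{-1}$.
So one and the same end of the arc has the higher corner on both sides.
Call that end \emph{upper\/} and the other \emph{lower},
and call a corner between an upper and a lower end a \emph{switch}.

A corner of the greatest height lies between two upper ends,
and a corner of the least height between two lower ends.
Both recur with period $\abs{h}$, so there are at least $2m$ switches.
On the other hand, consecutive corners of a region have different heights,
so a highest and a lowest corner of the region are two distinct corners
that are not switches.
By \eqref{display:Euler}, $2m\le-2\chi=4g-2$.
\end{proof}


\section{Estimating Lemmas}
\label{section:estimates}

Throughout this section, fix a finite set $S$ and a reduced picture over
$\Pres(S)$ whose holes are labelled by words in $a,b$.
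Let $p_i$ and $q_i$ be the numbers of short and of long cells of rank $i$.
The \emph{weight\/} of the picture is
$$
W=\sum_iL_i(p_i+q_i).
$$

\begin{definition}
A hole is \emph{tame\/} if its label is cyclically reduced and represents
an element of $H$.
A corner is \emph{tame\/} if it lies on a tame hole, or lies between two
letters of $u_{ij}^{\pm1}$ on a long cell.
All other holes and corners are \emph{wild}.
A region is \emph{thin\/} if it has degree $2$ and both its corners are
tame.
A \emph{break\/} is a corner of a region that is not thin.
\end{definition}

Let $\lambda$ be the total length of the labels of the wild holes,
and let $\beta$ be the number of breaks.
Arcs separated by thin regions run in parallel, and so:
\begin{itemize}
\item[(P)]
    if there is no break between the letters of a subword $z$ of a label,
    then the arcs leaving $z$ arrive at consecutive letters of one disc,
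    which spell $z^{-1}$ and have only tame corners between them.
\end{itemize}

\begin{estimating_lemma}
\label{lemma:first}
The number of breaks satisfies
$$
18\sum_iL_iq_i\le\beta\le\sum_iL_i(5p_i+2q_i)+4\lambda-6\chi.
$$
\end{estimating_lemma}

\begin{proof}
Suppose that a marker on a long cell has no break between its letters.
By (P), it is joined to the inverse marker on a tame hole or on a long
cell.
The first alternative contradicts (M2).
In the second, the joining arcs are mirror arcs by (M1).
Thus there is a break inside every marker on a long cell.
Distinct markers have no inner corner in common,
and the first inequality follows.

A region of degree $d$ with $\omega$ wild corners has at most
$3(d-2)+4\omega$ breaks.
For $d\ge3$ this holds because $d\le3(d-2)$.
For $d=2$, either there are no breaks or $\omega\ge1$.
For $d=1$, the only corner lies between the two ends of one arc,
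that is, between mutually inverse letters, so $\omega=1$.
There are $\lambda+\sum_i(\abs{r_i}p_i+2q_i)$ wild corners in all.
Summing over the regions and using \eqref{display:Euler} gives
$$
\beta\le\sum_i\bigl((6+4\abs{r_i})p_i+14q_i\bigr)+4\lambda-6\chi.
$$
By \eqref{display:L}, $6+4\abs{r_i}\le5L_i$ and $14\le2L_i$.
\end{proof}

\begin{definition}
The set $S$ is \emph{admissible\/} if, for each $i\in S$,
the word $w_i$ has infinite order in $G(S\setminus\{i\})$.
\end{definition}

\begin{estimating_lemma}
\label{lemma:second}
Let\/ $S$ be admissible and\/ $i\in S$.
Then\/ $p_i\le2q_i+\abs{\chi}$.
If\/ $k_i\ge3-\chi$, then\/ $p_i\le2q_i$.
\end{estimating_lemma}

\begin{proof}
Drop the index $i$ from $p_i$, $q_i$, $k_i$, $w_i$, and $t_{ij}$,
and assume $p\ge1$.
Let $X\subset\Sigma$ be the union of the cells of rank $i$ and the arcs
labelled $t_1,\dots,t_k$.
These arcs end only on cells of rank $i$,
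so $X$ is a thickened graph with $p+q$ vertices and $kp+q/2$ edges.
The ends of its edges cut the boundaries of its cells into \emph{sectors}.
A long cell has one sector.
A short cell has $k$ \emph{inner\/} sectors, each running from a letter
$t_j$ to the letter $t_j^{-1}$, and $k$ \emph{outer\/} sectors.
The inner sectors read $w$ on a positive cell and $w^{-1}$ on a negative
one.

Let $\delta$ be the number of components of $\Sigma\setminus X$ that are
open discs and contain no holes.
Every other component has non-positive Euler characteristic once its holes
are removed.
Hence
\begin{equation}
\label{display:sectors}
\chi\le(p+q)-(kp+q/2)+\delta.
\end{equation}

At most $q$ of these $\delta$ discs border on a long cell of $X$.
Consider one that does not.
Each of $t_j$ and $t_j^{-1}$ occurs just once in $r_i$,
so an edge of $X$ between short cells of opposite signs would be a mirror
arc.
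Therefore all the cells of $X$ around our disc have the same sign.
Along its boundary, a sector ending at $t_j^{-1}$ is followed by a sector
beginning at $t_j$, and a sector ending at $t_j$ by one beginning at
$t_j^{-1}$.
So the sectors are either all inner or all outer.

If they are inner, the boundary reads a non-zero power of $w$.
The disc contains no cells or arcs of $X$, so by
Lemma~\ref{lemma:pictures}(1) this power is trivial in
$G(S\setminus\{i\})$, contrary to admissibility.
Thus they are outer.
An outer sector beginning at $t_j^{-1}$ ends at $t_{j+1}$ on a positive
cell and at $t_{j-1}$ on a negative one (indices modulo $k$).
The boundary therefore passes through all $k$ indices and contains at
least $k$ of the $kp$ outer sectors.
So there are at most $p$ such discs.

Altogether $\delta\le p+q$, and \eqref{display:sectors} yields
$$
(k-2)p\le\tfrac32q-\chi\le2q-\chi.
$$
The first claim follows as $k\ge3$.
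If $k\ge3-\chi$, then $-\chi\le(k-3)p$, and the second follows.
\end{proof}

\begin{corollary}
\label{corollary:weight}
If\/ $S$ is admissible and\/ $E=\{\,i\in S\mid k_i<3-\chi\,\}$, then
\begin{equation}
\label{display:main}
W\le2\lambda-3\chi+4\abs{\chi}\sum_{i\in E}L_i.
\end{equation}
In particular,\/ $W\le2\lambda-3\chi$ when\/ $\chi\ge0$.
\end{corollary}

\begin{proof}
Since $16q_i-5p_i=2(p_i+q_i)+7(2q_i-p_i)$,
Estimating Lemma~\ref{lemma:first} gives
$$
2W+7\sum_iL_i(2q_i-p_i)\le4\lambda-6\chi.
$$
By Estimating Lemma~\ref{lemma:second}, $2q_i-p_i$ is at least
$-\abs{\chi}$ for $i\in E$, and is non-negative for $i\notin E$.
If $\chi\ge0$, then $E$ is empty.
\end{proof}


\section{Asphericity and torsion}
\label{section:torsion}

\begin{lemma}
\label{lemma:admissible}
Every finite set\/ $S\subset I$ is admissible, and\/ $G(S)$ is
torsion-free.
\end{lemma}

\begin{proof}
The second assertion follows from the first by
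Lemma~\ref{lemma:pictures}(4):
a reduced spherical picture without holes would have $W\le-6$ by
Corollary~\ref{corollary:weight}.

The first is proved by induction on the size of $S$;
it is vacuous for $S=\varnothing$.
Let $i\in S$ and $T=S\setminus\{i\}$.
By induction, $T$ is admissible and $G(T)$ is torsion-free,
so it is enough to show that $w_i\ne1$ in $G(T)$.
Otherwise, Lemma~\ref{lemma:pictures}(2) provides a reduced spherical
picture over $\Pres(T)$ with the single hole $w_i$.
By Corollary~\ref{corollary:weight} and \eqref{display:L},
its weight is at most $2\abs{w_i}<L_i$,
so all its cells have rank less than $i$.
Then $w_i=1$ in $G(I\cap[1,i))$, which contradicts $i\in I$.
\end{proof}

A picture, like an equality $g^m=1$, involves only finitely many relators.
Hence:

\begin{proposition}
\label{proposition:torsion}
The group\/ $G$ is torsion-free.
Inequality\/ \eqref{display:main} holds for every reduced picture over\/
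$\Pres(I)$ with holes labelled by words in\/ $a,b$, where\/ $S$ is the
set of ranks of its cells.
\end{proposition}


\section{Proof of the theorems}
\label{section:proofs}

Every nontrivial element of $H$ is conjugate in $H$ to one given by a
cyclically reduced word.
In the next two proofs $h$ is therefore taken to be such a word,
so that a hole labelled $h^m$ is tame.

\begin{proposition}
\label{proposition:Gn}
If\/ $n\ge1$, $h\in H\setminus\{1\}$, and\/ $m\ge2n$, then\/ $h^m$ is not
a product of\/ $n$ commutators in\/~$G_n$.
\end{proposition}

\begin{proof}
Otherwise there is a reduced picture of genus $g\le n$ with the single
hole $h^m$.
Here $\lambda=0$, and $E$ is empty because $k_i=2n+2\ge2g+2=3-\chi$.
By \eqref{display:main} and \eqref{display:L},
$$
W\le-3\chi\le6n-3<3k_i\le L_i\qquad\text{for every $i$.}
$$
So the picture has no cells, and Lemma~\ref{lemma:free} gives
$m\le2n-1$.
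\end{proof}

\begin{proposition}
\label{proposition:Ginfty}
For each\/ $n\ge1$ there is\/ $m_n$ such that, if\/
$h\in H\setminus\{1\}$ and\/ $m>m_n$, then\/ $h^m$ is not a product of\/
$n$ commutators in\/~$G_\infty$.
\end{proposition}

\begin{proof}
Suppose that $h^m$, $m\ge1$, is such a product, and take a reduced picture
of genus at most $n$ with the single hole $h^m$.
Here $\lambda=0$ and $\abs{\chi}<2n$.
As $k_i=i+2$, all elements of $E$ are less than $2n$, so
$$
W\le C_n:=6n+8n\sum_{i<2n}L_i.
$$
Thus there are at most $C_n$ cells, each of rank at most $C_n$,
and the total length of their labels is at most some $C_n'$ depending
only on $n$.
By Estimating Lemma~\ref{lemma:first}, $\beta\le5C_n+12n$.

Each of the $m$ copies of $h$ on the hole either has a break between two
of its letters or has a letter joined to a cell.
For otherwise, by (P), $h^{-1}$ would occur in the cyclic word $h^m$,
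and $h$ would be conjugate to $h^{-1}$ in $F$,
which a bi-invariant order forbids.
Hence $m\le m_n:=5C_n+12n+C_n'$.
\end{proof}

\begin{proposition}
\label{proposition:decidable}
The word and conjugacy problems in\/ $G$ are decidable.
\end{proposition}

\begin{proof}
Let $S\subset I$, and let $x$ and $y$ be non-empty words in $a,b$.
By Lemma~\ref{lemma:pictures} and Proposition~\ref{proposition:torsion}:
\begin{enumerate}
\item
    $x=1$ in $G(S)$ if and only if there is a spherical picture over
    $\Pres(S)$ with the single hole $x$ and with $W\le2\abs{x}$;
\item
    if $x$ and $y$ are nontrivial in $G(S)$, then they are conjugate
    if and only if there is a spherical picture over $\Pres(S)$ with just
    two holes $x$ and $y^{-1}$ and with $W\le2\abs{x}+2\abs{y}$.
\end{enumerate}
A bound on $W$ bounds both the number and the ranks of the cells.
A picture is determined by the labels of its discs and the pairing of
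their letters, and its genus is computed from these data.
So both criteria are checked by a finite search, given a means of deciding
membership in~$S$.

Criterion (1) with $S=I\cap[1,i)$ and $x=w_i$ decides whether $i\in I$,
once the smaller elements of $I$ are known.
Hence $I$ is recursive, and the two criteria with $S=I$ solve both
problems.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:bounded} and
\ref{theorem:infinite}]
Let $G$ be $G_n$ or $G_\infty$, respectively.
It is generated by $a$ and $b$, and by
Propositions \ref{proposition:torsion} and \ref{proposition:decidable}
it is torsion-free with decidable word and conjugacy problems.
By Proposition \ref{proposition:Gn} or \ref{proposition:Ginfty},
no nontrivial element of $H$ becomes trivial in $G$, so $H$ embeds.
By Proposition~\ref{proposition:simple}, $G$ is then a non-abelian simple
group, and $G_n$ has property (1) of Theorem~\ref{theorem:bounded}.
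In particular $G=[G,G]$, and
Propositions \ref{proposition:Gn} and \ref{proposition:Ginfty}
are the required lower bounds on $\cl_G$.
Finally, property (1), applied to a nontrivial commutator $x$,
gives $\cw(G_n)\le2n+2$.
\end{proof}


\end{document}
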